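\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{pro}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Regret}}
\newcommand{\dVol}{\,d\mathrm{Vol}^{d-1}}

\title{Distributed Nearest Neighbor Classification:\\ A Short Proof of the Regret Expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nearest neighbor rules can be scaled to large data sets by splitting the data into $s$ subsamples and letting the local classifiers vote. Duan, Qiao and Cheng found the asymptotic regret of this procedure: majority voting leaves the squared bias unchanged and multiplies the variance term by $\pi/(2s)$. We give a short, self-contained proof. It conditions on the distances to the neighbors, approximates the probability of a single vote with small relative error, and ends with dominated convergence. No earlier bias, variance or regret expansion is used. The proof removes a logarithmic factor from the condition on the weights and allows $s$ to diverge arbitrarily slowly. A few more lines cover weighted voting and Samworth's single-sample formula. We also show that the multiplicative form of the expansion can fail when its bias constant is zero; the additive form always holds.
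\end{abstract}

\section{Introduction}

Few nonparametric classifiers are as well understood as the nearest neighbor rule \citep{FH51,CH67}. Its rate of convergence is known under weak assumptions \citep{CD14}. For smooth distributions, so are the leading constants of its regret \citep{HPS08,S12,CBS20}, and these constants determine how the neighbors should be weighted.

When the training data do not fit on one machine, one can divide them into $s$ subsamples, run a weighted nearest neighbor (WNN) rule on each, and combine the answers. \citet{DQC18,DQC20} studied this distributed nearest neighbor (DNN) classifier under majority voting (M-DNN) and under weighted voting (W-DNN). Their main theorem is an asymptotic expansion of the regret of M-DNN. Rates without sharp constants were obtained by \citet{QDC19}, and an adaptive procedure by \citet{LXS21}.

The proof in \citet{DQC18} is long. It imports the bias, variance and tail estimates from the proof of \citet{S12}, applies Weyl's tube formula, and divides the feature space into three regions. In the innermost region it uses both the uniform and the nonuniform Berry--Esseen theorems, and bounds the remainders of five successive approximations. The later work \citet{DQC22} on weighted voting follows a similar plan. We are not aware of a shorter argument in the literature.

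Our main contribution is a direct proof, built on three observations. First, given the \emph{distances} to the neighbors, the labels are independent and their means are spherical averages of the regression function. A single Taylor expansion then yields the bias, and no expansion of the unconditional variance is needed. Second, the centered normal distribution function $\Psi=\Phi-1/2$ satisfies
\[
|\Psi(cy)-\Psi(y)|\le 2|c-1|\,|\Psi(y)|\qquad\text{for all real }c,y .
\]
This converts an $L^1$ estimate of the conditional mean into a \emph{relative} approximation for one vote, whichever of bias and variance dominates. Third, away from the decision boundary, Markov's inequality for one vote is enough, because the majority raises that bound to the power $s/2$. Dominated convergence then replaces the integrated remainder estimates.

Several ingredients are borrowed. The conditional independence of ordered labels goes back at least to \citet{B74}, and conditioning on distances and passing to uniform order statistics are familiar in nearest neighbor theory \citep{BD15,DGW18}. Rescaling across the decision boundary is the strategy of \citet{HPS08} and \citet{S12}. Obtaining $\pi/2$ from the slope of $\Phi$ at zero is due in this setting to \citet{DQC18}, and has a counterpart for the median of means \citep{MS17}. Amplifying a weak bound by a majority is the usual median trick \citep{JVV86}. What we add is the relative approximation, and the way it lets these ingredients be combined.

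Section~\ref{sec:pre} fixes the notation. Sections~\ref{sec:M} and~\ref{sec:W} state the results for the two voting schemes, and Section~\ref{sec:disc} concludes. The assumptions and all proofs are in the Appendix.

\section{Preliminaries}\label{sec:pre}

Let $(X,Y)$ take values in $\mathbb R^d\times\{0,1\}$. Write $\pi_j=\PP(Y=j)$, $P_j$ for the law of $X$ given $Y=j$, and $\bar P$ for the law of $X$. Put
\[
\eta(x)=\PP(Y=1\mid X=x),\qquad h(x)=\eta(x)-1/2 .
\]
As in \citet{S12}, the risk $R(\phi)=\PP(\phi(X)\ne Y,\ X\in\cR)$ is measured on a compact set $\cR$. This includes the case $\PP(X\in\cR)=1$. The Bayes rule is $\phi^*=\one\{h\ge0\}$. A classifier $\widehat\phi$ trained on independent copies of $(X,Y)$ has regret
\begin{equation}\label{eq:regret}
\Reg(\widehat\phi):=\EE R(\widehat\phi)-R(\phi^*)=\int_{\cR}2|h(x)|\,e(x)\,d\bar P(x),
\qquad e(x):=\PP\big(\widehat\phi(x)\ne\phi^*(x)\big).
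\end{equation}

Given a sample of size $n$ and a point $x$, list the labels as $Y_{(1)},\dots,Y_{(n)}$ in order of increasing Euclidean distance from $x$. Ties are broken by index or at random. For nonnegative weights $\bw_n=(w_1,\dots,w_n)$ with sum one, the WNN rule predicts $1$ when $\widehat S(x)=\sum_i w_iY_{(i)}$ is at least $1/2$. The weights enter the results through
\[
\sigma^2=\sum_{i=1}^n w_i^2,\qquad
t=n^{-2/d}\sum_{i=1}^n\alpha_iw_i,\qquad
\kappa=\sigma^{-3}\sum_{i=1}^n w_i^3,
\]
where $\alpha_i=i^{1+2/d}-(i-1)^{1+2/d}$. Note that $i^{2/d}\le\alpha_i\le 3i^{2/d}$, so $t\ge n^{-2/d}$. The Cauchy--Schwarz inequality gives $n^{-1/2}\le\sigma\le\kappa$.

We use two classical inequalities. Let $\Xi=\sum_jc_jI_j$, where $c_j\ge0$ and the $I_j$ are independent Bernoulli variables. The inequality of \citet{H63} states that
\begin{equation}\label{eq:H}
\PP\{\pm(\Xi-\EE\Xi)\ge y\}\le\exp\Big(-2y^2\Big/\sum\nolimits_jc_j^2\Big),\qquad y\ge0 .
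\end{equation}
If $\Xi$ has standard deviation $v>0$, the Berry--Esseen theorem \citep[Chapter V]{P75} gives, with an absolute constant $C$ and the standard normal distribution function $\Phi$,
\begin{equation}\label{eq:BE}
\sup_y\Big|\PP(\Xi\ge y)-\Phi\Big(\frac{\EE\Xi-y}{v}\Big)\Big|\le\frac{C}{v^3}\sum\nolimits_jc_j^3 .
\end{equation}

\section{DNN Classifier via Majority Voting}\label{sec:M}

Split $N=ns$ observations at random into $s$ subsamples of size $n$. Let $\widehat S^{(j)}(x)$ be the WNN score on the $j$-th subsample. The M-DNN classifier is
\[
\widehat\phi^M(x)=\one\Big\{\sum_{j=1}^s\one\{\widehat S^{(j)}(x)\ge1/2\}\ge s/2\Big\}.
\]
The assumptions (A1)--(A4), the constants $B_1>0$ and $B_2\ge0$, and the class $W_{n,\beta}$ are those of \citet{DQC18}. They are recalled in Appendices~\ref{app:ass} and~\ref{app:def}.

\begin{theorem}[Asymptotic Regret for M-DNN]\label{thm:M}
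Assume (A1)--(A4) and fix $\beta\in(0,1/2)$. Let $n,s\to\infty$, and let $\bw_n\in W_{n,\beta}$ satisfy $\sqrt s\,\kappa\to0$. Then
\begin{equation}\label{eq:add}
\Reg(\widehat\phi^M)=B_1\frac{\pi}{2s}\sigma^2+B_2t^2+o\Big(\frac{\sigma^2}{s}+t^2\Big).
\end{equation}
In particular, if $B_2>0$, then
\begin{equation}\label{eq:mult}
\Reg(\widehat\phi^M)=\Big[B_1\frac{\pi}{2s}\sigma^2+B_2t^2\Big]\{1+o(1)\}.
\end{equation}
For any given $\delta_n\to0$, the remainders are uniform over all $\bw_n\in W_{n,\beta}$ with $\sqrt s\,\kappa\le\delta_n$.
\end{theorem}

\begin{remark}
Theorem 1 of \citet{DQC18} assumes the stronger condition $\sqrt s(\log s)^2\kappa\to0$. For $k$ equal weights, our condition reads $s=o(k)$. We do not require $s$ to be a power of $N$.
\end{remark}

\begin{remark}
The ordered labels are in general dependent, so \eqref{eq:BE} does not apply to $\widehat S(x)$ directly. The earlier proof passes over this point. Conditioning on the distances takes care of it.
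\end{remark}

\citet{DQC18} state the result in the form \eqref{eq:mult} without excluding $B_2=0$, although their proof ends with \eqref{eq:add}. The exclusion is necessary.

\begin{pro}[Vanishing Bias Constant]\label{pro:ex}
There is a distribution satisfying (A1)--(A4) with $B_2=0$, and there are $s\to\infty$ and $\bw_n\in W_{n,1/10}$ with $\sqrt s(\log s)^2\kappa\to0$, for which \eqref{eq:mult} is false.
\end{pro}

\section{DNN Classifier via Weighted Voting}\label{sec:W}

The W-DNN classifier averages the scores before thresholding:
\[
\widehat\phi^W(x)=\one\Big\{\frac1s\sum_{j=1}^s\widehat S^{(j)}(x)\ge1/2\Big\}.
\]
The argument for Theorem~\ref{thm:M} also gives its regret.

\begin{theorem}[Asymptotic Regret for W-DNN]\label{thm:W}
Assume (A1)--(A4) and fix $\beta\in(0,1/2)$. As $n\to\infty$, uniformly for $s\ge1$ and $\bw_n\in W_{n,\beta}$,
\[
\Reg(\widehat\phi^W)=B_1\frac{\sigma^2}{s}+B_2t^2+o\Big(\frac{\sigma^2}{s}+t^2\Big).
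\]
\end{theorem}

For $B_2>0$, this contains Theorem 3 of \citet{DQC18}. Taking $s=1$ gives Theorem 1 of \citet{S12} for the Euclidean norm.

\section{Discussions}\label{sec:disc}

The proofs give both expansions the same meaning. Near a point $x_0$ of the Bayes boundary, the classifier behaves like the Bayes rule with $\eta$ shifted by $a(x_0)t+\tau Z$, where $Z$ is standard normal and $a$ is defined in Appendix~\ref{app:def}. The regret is a weighted integral of the mean square of this shift. Weighted voting has $\tau^2=\sigma^2/(4s)$. Majority voting thresholds a median of the scores, which multiplies $\tau^2$ by $\pi/2$. Our argument does not determine the regret of M-DNN when $\sqrt s\,\kappa$ stays away from zero, since the Berry--Esseen error is then no longer negligible.

\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\Roman{subsection}}
\setcounter{equation}{0}
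\renewcommand{\theequation}{A.\arabic{equation}}
\renewcommand{\theHequation}{A.\arabic{equation}}

\subsection{Assumptions (A1)--(A4)}\label{app:ass}

A dot denotes a gradient, and subscripts on $\eta$ and $\bar f$ denote partial derivatives. The closed ball of radius $r$ about $x$ is $B_r(x)$, and $a_d$ is the volume of the unit ball.
\begin{itemize}
\item[(A1)] $\cR$ is a compact $d$-dimensional submanifold of $\mathbb R^d$, with boundary $\partial\cR$.
\item[(A2)] $\cS=\{x\in\cR:h(x)=0\}$ is not empty. On an open set $U_0\supset\cS$, the laws $P_0,P_1$ have $C^2$ densities $f_0,f_1$. For some open $U\supset\cR$, $\eta$ is continuous at each point of $U\setminus U_0$.
\item[(A3)] $\EE\|X\|^\rho<\infty$ for some $\rho>0$. There is $C_0>0$ such that $\bar P(B_r(x))\ge C_0a_dr^d$ for all $x\in\cR$ and all small $r$.
\item[(A4)] $\dot\eta$ does not vanish on $\cS$, and the gradient of $\eta|_{\partial\cR}$ does not vanish on $\cS\cap\partial\cR$.
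\end{itemize}
The moment condition will not be used. By (A3), the density $\bar f=\pi_0f_0+\pi_1f_1$ is positive on $\cR\cap U_0$, and near this set $\eta=\pi_1f_1/\bar f$ is $C^2$. Hence $\eta$ is continuous at every point of $\cR$. By compactness we can fix $\delta>0$ such that
\[
\cK=\{x\in\cR:|h(x)|\le\delta\}
\]
is a compact subset of $U_0$.

\subsection{Definitions of \texorpdfstring{$a(x)$, $B_1$, $B_2$ and $W_{n,\beta}$}{a, B1, B2 and W}}\label{app:def}

On $\cK$, define the continuous function
\[
a=\frac{\sum_{j=1}^d\big(\eta_j\bar f_j+\frac12\eta_{jj}\bar f\big)}{(d+2)\,a_d^{2/d}\,\bar f^{\,1+2/d}} .
\]
This is the function of \citet{DQC18}, because their constants $c_{j,d}=\int_{\|v\|\le1}v_j^2\,dv$ equal $a_d/(d+2)$. Put
\[
B_1=\int_\cS\frac{\bar f}{4\|\dot\eta\|}\dVol,\qquad
B_2=\int_\cS\frac{\bar f\,a^2}{\|\dot\eta\|}\dVol .
\]
With $k_2=\lceil n^{1-\beta}\rceil$, the class $W_{n,\beta}$ consists of the weight vectors such that
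\begin{gather*}
\text{(w.1)}\ \ \sigma^2\le n^{-\beta},\qquad
\text{(w.2)}\ \ t^2\le n^{-\beta},\qquad
\text{(w.3)}\ \ \sum_{i>k_2}w_i\le\frac{t}{\log n},\\
\text{(w.4)}\ \ \sum_{i>k_2}w_i^2\le\frac{\sigma^2}{\log n},\qquad
\text{(w.5)}\ \ \kappa\le\frac1{\log n}.
\end{gather*}

\subsection{Proof of Theorem \ref{thm:M}}\label{app:M}

We argue along an arbitrary admissible sequence $(n,s,\bw_n)$, which also gives the stated uniformity. Constants $C$ depend only on the distribution of $(X,Y)$ and on $\cR$. Put
\[
\tau=\sigma\sqrt{\frac{\pi}{8s}},\qquad\lambda=\tau+t,\qquad\Psi=\Phi-\frac12,\qquad g(x)=h(x)+a(x)t .
\]
Then $\lambda\to0$ by (w.1) and (w.2). Passing to a subsequence, we may assume that $\tau/\lambda\to\nu$ and $t/\lambda\to\theta$. We must show that
\begin{equation}\label{eq:goal}
\lambda^{-2}\,\Reg(\widehat\phi^M)\to4B_1\nu^2+B_2\theta^2 .
\end{equation}

Fix $x\in\cR$ and consider one subsample. Let $r_x$ be the quantile function of $\|X-x\|$, and let
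\[
m_x(v)=\PP\big(Y=1\ \big|\ \|X-x\|=r_x(v)\big).
\]
Realize the $n$ distances as $r_x(V_1),\dots,r_x(V_n)$, with $V_1,\dots,V_n$ independent and uniform on $(0,1)$. Given these variables, the $Y_{(i)}$ are independent Bernoulli with means $m_i=m_x(V_{(i)})$, where $V_{(1)}\le\dots\le V_{(n)}$. So $\widehat S(x)$ has conditional mean and variance
\[
M=\sum_iw_im_i,\qquad\Sigma^2=\sum_iw_i^2m_i(1-m_i)\le\sigma^2/4 .
\]
Lemma~\ref{lem:cond} below provides a variable $T\ge0$ with $\EE T^3\le Ct^3$ and an event $G$ with $\PP(G^c)\le\kappa$, both determined by the $V_i$, such that
\begin{align}
&|M-\eta(x)|\le|h(x)|/2+T&&\text{for all }x\in\cR,\label{eq:crude}\\
&\EE|M-1/2-g(x)|=o(t)&&\text{uniformly for }x\in\cK,\label{eq:mean}\\
&\sup\nolimits_G|2\Sigma/\sigma-1|\to0&&\text{if }x=x_n\in\cR\text{ and }h(x)\to0.\label{eq:var}
\end{align}
Write $p(x)=\PP(\widehat S(x)\ge1/2)$. The number of votes for class $1$ is $\mathrm{Binomial}(s,p(x))$.

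Step 1 approximates $p(x)$. Steps 2 and 3 derive from it a pointwise limit and a dominating bound, and Step 4 integrates.

\medskip\noindent
\emph{Step 1: One vote.} We show that if $x=x_n\in\cR$, $h(x)\to0$ and $\liminf|g(x)|/\lambda>0$, then
\begin{equation}\label{eq:rel}
p(x)-1/2=\Psi\big(2g(x)/\sigma\big)\{1+o(1)\}.
\end{equation}
Put $y=2g(x)/\sigma$. On $G$ we have $(M-1/2)/\Sigma=cy$, where
\[
c=\frac{M-1/2}{g(x)}\cdot\frac{\sigma}{2\Sigma}.
\]
Since $t=O(|g(x)|)$, \eqref{eq:mean} and \eqref{eq:var} give $\EE(|c-1|\one_G)\to0$. Apply \eqref{eq:BE} conditionally on the $V_i$; on $G$ its error is $O(\kappa)$. Together with $\PP(G^c)\le\kappa$ and Lemma~\ref{lem:Psi}, this yields
\[
p(x)-1/2=\EE\{\Psi(cy)\one_G\}+O(\kappa)=\Psi(y)\{1+o(1)\}+O(\kappa).
\]
Finally, $|y|$ is at least a constant multiple of $\tau/\sigma$, so $|\Psi(y)|$ is at least a constant multiple of $s^{-1/2}$. Hence $\kappa=o(|\Psi(y)|)$, and \eqref{eq:rel} follows.

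\medskip\noindent
\emph{Step 2: The limit near the boundary.} Suppose that $x=x_n\in\cR$ tends to $x_0\in\cS$, that $h(x)=\lambda u$ for a fixed $u$, and that $b:=u+\theta a(x_0)\ne0$. We show that, with $Z$ standard normal,
\begin{equation}\label{eq:lim}
\PP\big(\widehat\phi^M(x)=1\big)\to\PP(b+\nu Z>0).
\end{equation}
Here $g(x)/\lambda\to b$, so $g(x)/\tau\to b/\nu\in[-\infty,\infty]$. Since $\Psi'(0)=(2\pi)^{-1/2}$, the increasing functions $z\mapsto2\sqrt s\,\Psi\big(z\sqrt{\pi/(2s)}\big)$ converge pointwise to the identity. By \eqref{eq:rel},
\[
2\sqrt s\,\{p(x)-1/2\}=2\sqrt s\,\Psi\Big(\frac{g(x)}{\tau}\sqrt{\frac{\pi}{2s}}\Big)\{1+o(1)\}\to\frac b\nu .
\]
Now \eqref{eq:lim} follows from the central limit theorem for the binomial law if $\nu>0$, and from \eqref{eq:H} if $\nu=0$.

\medskip\noindent
\emph{Step 3: A dominating bound.} We show that for large $n$ and all $x\in\cR\setminus\cS$,
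\begin{equation}\label{eq:dom}
e(x)\le C\big(\lambda/|h(x)|\big)^3 .
\end{equation}
Write $h=h(x)$, and let $q$ be the probability that one local classifier disagrees with $\phi^*(x)$. The majority can disagree only if at least $s/2$ local classifiers do. A local disagreement forces $|\widehat S(x)-\eta(x)|\ge|h|$, and hence $|\widehat S(x)-M|+T\ge|h|/2$ by \eqref{eq:crude}. Since $\EE|\widehat S(x)-M|\le\sigma/2$, Markov's inequality gives
\[
q\le\frac{L(\sigma+t)}{8|h|}
\]
for some constant $L$. Note also that $\sigma+t\le2\sqrt s\,\lambda$.

If $|h|>L(\sigma+t)$ and $s\ge6$, a union bound over sets of $\lceil s/2\rceil$ voters gives
\[
e(x)\le2^sq^{s/2}\le2^{-s/2}\Big(\frac{L(\sigma+t)}{|h|}\Big)^3\le C\Big(\frac{\lambda}{|h|}\Big)^3 .
\]

Otherwise $|h|\le L(\sigma+t)\to0$, so $x\in\cK$ for large $n$. We may assume $|h|\ge2(1+\max_\cK|a|)\lambda$, since \eqref{eq:dom} is trivial for smaller $|h|$. Then $g(x)$ has the sign of $h$, and $|g(x)|\ge|h|/2\ge\lambda$. As \eqref{eq:rel} holds along every sequence of such points, it holds uniformly over them. By the concavity of $\Psi$ on $[0,L]$, for large $n$,
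\[
\frac12-q\ge\frac12\Psi\Big(\frac{|h|}{\sigma+t}\Big)\ge\frac{\Psi(L)}{2L}\cdot\frac{|h|}{2\sqrt s\,\lambda}.
\]
By \eqref{eq:H}, $e(x)\le\exp\{-2s(1/2-q)^2\}\le\exp\{-h^2/(C\lambda^2)\}$, which implies \eqref{eq:dom}.

\medskip\noindent
\emph{Step 4: Integration.} This step uses nothing about the classifier except \eqref{eq:lim} and \eqref{eq:dom}. Outside any fixed neighborhood of $\cS$, $|h|$ is bounded below on $\cR$, so that region contributes $O(\lambda^3)$ to \eqref{eq:regret}.

Near each point of $\cS$, some partial derivative $\eta_l$ is nonzero. We can therefore use $y=h(x)$ as a coordinate in place of $x_l$. Let $z\in\mathbb R^{d-1}$ denote the other coordinates, and let $x(z,y)$ be the inverse map. Take finitely many continuous functions $\chi\ge0$, each compactly supported in one such chart, whose sum is $1$ near $\cS$. For one of them, let $F(z,y)$ be the value of $\chi\bar f\one_\cR/|\eta_l|$ at $x(z,y)$, extended by zero outside the chart. Then $F$ is bounded and compactly supported. Substituting $y=\lambda u$,
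\begin{equation}\label{eq:chart}
\lambda^{-2}\int_\cR2|h|\,e\,\chi\,d\bar P=\iint2|u|\;e\big(x(z,\lambda u)\big)\,F(z,\lambda u)\,du\,dz .
\end{equation}
By \eqref{eq:dom} and $e\le1$, the integrand is at most $C\min(|u|,u^{-2})$. It vanishes for $z$ outside a bounded set.

By (A4), $\cS\cap\partial\cR$ is a $(d-2)$-dimensional manifold, empty if $d=1$. So for almost every $z$, the point $x_0=x(z,0)$ is either undefined or outside $\partial\cR$, and then $F(z,\lambda u)\to F(z,0)$. If in addition $F(z,0)>0$, then $x_0\in\cS$ is interior to $\cR$. In that case \eqref{eq:lim} shows that, for almost every $u$,
\[
e\big(x(z,\lambda u)\big)\to\PP(u\text{ lies between }0\text{ and }\xi),\qquad\xi=-\theta a(x_0)-\nu Z .
\]
By Fubini's theorem,
\[
\int2|u|\,\PP(u\text{ lies between }0\text{ and }\xi)\,du=\EE\xi^2=\nu^2+\theta^2a(x_0)^2 .
\]
On the graph $\{y=0\}$ we have $d\mathrm{Vol}^{d-1}=\|\dot\eta\|\,dz/|\eta_l|$. By dominated convergence, \eqref{eq:chart} therefore tends to
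\[
\int_\cS\chi\,\frac{\bar f}{\|\dot\eta\|}\,(\nu^2+\theta^2a^2)\dVol .
\]
Summing over the functions $\chi$ gives \eqref{eq:goal}. \hfill$\blacksquare$

\subsection{Proof of Theorem \ref{thm:W}}

Now put $\tau=\sigma/(2\sqrt s)$, and define $\lambda,\nu,\theta$ as before. By Step 4, it suffices to check \eqref{eq:lim} and \eqref{eq:dom} for $\widehat\phi^W$. Let $\bar S,\bar M,\bar T$ be the averages of $\widehat S(x),M,T$ over the subsamples. By Minkowski's inequality, \eqref{eq:crude}, \eqref{eq:mean} and the bound $\EE T^3\le Ct^3$ carry over to these averages. Given all the distances, $\bar S$ is a sum of independent Bernoulli variables with coefficients $w_i/s$. Its conditional mean is $\bar M$, and its conditional variance $\bar\Sigma^2$ is at most $\tau^2$.

A disagreement with $\phi^*(x)$ forces $|\bar S-\bar M|\ge|h|/4$ or $\bar T\ge|h|/4$. By \eqref{eq:H} and Markov's inequality,
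\[
e(x)\le2\exp\{-h^2/(32\tau^2)\}+C(t/|h|)^3,
\]
which gives \eqref{eq:dom}.

For $x$ as in Step 2, \eqref{eq:var} and (w.5) give $\EE\bar\Sigma^2/\tau^2\to1$. Hence $\bar\Sigma/\tau\to1$ in probability. The conditional error in \eqref{eq:BE} is thus $O_P(\kappa/\sqrt s)=o_P(1)$, and $(\bar S-\bar M)/\tau\to Z$ in law. By \eqref{eq:mean}, $(\bar S-1/2)/\lambda\to b+\nu Z$ in law, which gives \eqref{eq:lim}. \hfill$\blacksquare$

\subsection{Proof of Proposition \ref{pro:ex}}

Let $X$ be uniform on $\cR=[-1,1]$, and let $\eta(x)=1/2+x/4+x^4/8$. Then (A1)--(A4) hold, $\cS=\{0\}$ and $a(0)=0$, so $B_2=0$. Put equal weights on the first $k=\lfloor n^{9/10}\rfloor$ neighbors, and let $s=\lceil n^{1/4}\rceil$. Since $\sigma=\kappa=k^{-1/2}$, $t=(k/n)^2$ and $k\le k_2$, the conditions on the weights hold for large $n$.

For $|x|\le1/2$ and $v\le1/2$,
\[
m_x(v)=\tfrac12\{\eta(x+v)+\eta(x-v)\}\ge1/2+x/4+v^4/8 .
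\]
With probability tending to one, $V_{(k)}\le1/2$ and $V_{(\lceil k/2\rceil)}\ge k/(3n)$. Put $\Delta=\{k/(3n)\}^4/32\asymp n^{-2/5}$. On that event, $M\ge1/2+\Delta$ for every $x\in[-4\Delta,0)$. As $\sigma=o(\Delta)$, Chebyshev's inequality gives $p(x)\to1$ uniformly on this interval. There $\phi^*=0$, so $e(x)\to1$ uniformly as well. By \eqref{eq:regret}, the regret is at least a constant multiple of $\Delta^2\asymp n^{-4/5}$. The right side of \eqref{eq:mult} is $O(1/k)=O(n^{-9/10})$. \hfill$\blacksquare$

\subsection{Lemmas}

\begin{lemma}\label{lem:Psi}
For all real $c$ and $y$, $|\Psi(cy)-\Psi(y)|\le2|c-1|\,|\Psi(y)|$.
\end{lemma}

\begin{proof}
Assume $y\ne0$. The function $\Psi$ is odd, increasing, and concave on $[0,\infty)$. So for $c\ge0$, the ratio $\Psi(cy)/\Psi(y)$ lies between $1$ and $c$. For $c<0$, its distance from $1$ is therefore at most $1+\max(1,|c|)\le2|c-1|$.
\end{proof}

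\begin{lemma}\label{lem:sphere}
Under (A1)--(A4), for a suitable version of $m_x$:
\begin{itemize}
\item[(i)] $m_x(v)=\eta(x)+(1+2/d)\,a(x)\,v^{2/d}+o(v^{2/d})$ as $v\to0$, uniformly for $x\in\cK$;
\item[(ii)] $|m_x(v)-\eta(x)|\le|h(x)|/2+Cv^{2/d}$ for all $x\in\cR$ and $v\in(0,1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\omega$ be uniform on the unit sphere, so that $\EE\omega=0$ and $\EE\omega\omega^T=I/d$. Polar coordinates and Taylor's formula give, for small $r=r_x(v)$ and uniformly on $\cK$,
\begin{align*}
m_x(v)-\eta(x)&=\frac{\EE\big[\{\eta(x+r\omega)-\eta(x)\}\bar f(x+r\omega)\big]}{\EE\bar f(x+r\omega)}\\
&=\frac{r^2}{d\,\bar f(x)}\sum_{j=1}^d\Big(\eta_j\bar f_j+\frac12\eta_{jj}\bar f\Big)(x)+o(r^2).
\end{align*}
Substitute $v=\bar P(B_r(x))=a_d\bar f(x)r^d\{1+o(1)\}$.

(ii) Since $|m_x(v)-\eta(x)|\le1$, only small $v$ matters. For $x\in\cK$, use (i). For $x\in\cR\setminus\cK$, note that $m_x(v)$ is an average of $\eta$ over the sphere of radius $r_x(v)$ about $x$, and that $r_x(v)\le Cv^{1/d}$ by (A3). As $\eta$ is continuous at each point of the compact set $\cR$, we get $|m_x(v)-\eta(x)|\le\delta/2\le|h(x)|/2$ for all $v$ below a threshold independent of $x$.
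\end{proof}

\begin{lemma}\label{lem:cond}
Assume (A1)--(A4) and $\bw_n\in W_{n,\beta}$ with $\beta\in(0,1/2)$. There are a variable $T\ge0$ with $\EE T^3\le Ct^3$ and an event $G$ with $\PP(G^c)\le\kappa$, both determined by the $V_i$, for which \eqref{eq:crude}--\eqref{eq:var} hold.
\end{lemma}

\begin{proof}
Put $\zeta_i=(n+1)V_{(i)}/i$. Since $V_{(i)}$ is $\mathrm{Beta}(i,n+1-i)$,
\[
\EE\zeta_i=1,\qquad\mathrm{Var}\,\zeta_i\le1/i,\qquad\EE\zeta_i^6\le6!\,.
\]
In particular, $V_{(i)}^{2/d}$ has $L^3$ norm at most $C(i/n)^{2/d}$. Lemma~\ref{lem:sphere}(ii) gives \eqref{eq:crude} with $T=C\sum_iw_iV_{(i)}^{2/d}$, and Minkowski's inequality gives $\EE T^3\le Ct^3$.

For \eqref{eq:mean}, let $x\in\cK$ and $\epsilon_i=\EE|m_i-\eta(x)-a(x)\alpha_in^{-2/d}|$. It suffices to bound $\sum_iw_i\epsilon_i$. By Lemma~\ref{lem:sphere}(i), $|m_i-\eta(x)|\le CV_{(i)}^{2/d}$, so $\epsilon_i\le C(i/n)^{2/d}$ for every $i$. Along any sequence $(n,i,x)$ with $i\to\infty$ and $i\le k_2$, we have $i/n\to0$, and $\zeta_i\to1$ in probability. By Lemma~\ref{lem:sphere}(i) again,
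\[
(n/i)^{2/d}\{m_i-\eta(x)\}-(1+2/d)a(x)\to0
\]
in probability. The left side is bounded in $L^3$, so it also tends to zero in $L^1$. Moreover, $\alpha_i\sim(1+2/d)i^{2/d}$. Hence for each $\varepsilon>0$ there is an $i_0$ such that $\epsilon_i\le\varepsilon\alpha_in^{-2/d}$ whenever $i_0<i\le k_2$ and $x\in\cK$. Split the sum at $i_0$ and $k_2$, and use $w_i\le\sigma$, $n^{-2/d}\le t$ and (w.3):
\[
\sum_iw_i\epsilon_i\le\Big(C\,i_0^{1+2/d}\sigma+\varepsilon+\frac{C}{\log n}\Big)t .
\]
Since $\sigma\to0$ and $\varepsilon$ is arbitrary, \eqref{eq:mean} follows.

Finally, let $G=\{\zeta_{k_2}\le2\}$. By Chebyshev's inequality, $\PP(G^c)\le1/k_2\le n^{-1/2}\le\kappa$. On $G$, Lemma~\ref{lem:sphere}(ii) gives $|m_i-1/2|\le2|h(x)|+C(k_2/n)^{2/d}$ for all $i\le k_2$. If $h(x)\to0$, this and (w.4) show that, uniformly on $G$,
\[
\sigma^2/4-\Sigma^2=\sum_iw_i^2(m_i-1/2)^2=o(\sigma^2).
\]
This is \eqref{eq:var}.
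\end{proof}

\end{document}
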